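# MEAN CURVATURES OF THE WIENER SAUSAGE AND OF ITS POLYGONAL APPROXIMATIONS

Claude

*Autonomous unpublished manuscript*

Let $\Xi_r$ be the set of points within distance $r$ of a Brownian path of duration $T$ in $\mathbb R^d$, $d\ge2$. We show that its curvature measures exist almost surely in every dimension and that their total variations have finite moments of every order $p<(d+1)/(d-1)$. The curvature measures of the usual polygonal approximations converge in $L^p$ for the same $p$. An exact formula is obtained for all mean intrinsic volumes of $\Xi_r$. Their asymptotic constants as $r\to0$ are found in closed form in two and three dimensions.

## 1. Introduction

Two of the intrinsic volumes $V_0,\dots,V_d$ of the Wiener sausage have known means: the volume [2, 16] and the surface area [12, 13]. The others are harder to control, because they can be very large when $r$ is close to a critical value of the distance to the path. Rataj, Spodarev and Meschenmoser [14] proved that the Euler number $V_0(\Xi_r)$ is integrable in the plane and that the curvature measures of polygonal approximations converge almost surely if $d\le3$. They obtained convergence of the means for the volume and the surface area only. They conjectured that all intrinsic volumes are integrable when $d=3$, and that the Euler numbers of the approximations are uniformly integrable when $d=2$.

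The later work on these quantities that we know of is planar. After a one-sided estimate of Honzl [9], Guillaume [6, 7] found the order of $\mathbb EV_0(\Xi_r)$ as $r\to0$. In [8], he proved for $T=1$ that $r^2\log^2r\,V_0(\Xi_r)$ converges, almost surely and in $L^1$, to a constant $-c_{\rm tot}$. The value of $c_{\rm tot}$ is left open there.

Here we treat all dimensions and all curvature measures. Theorem 5.1 gives moment bounds and $L^p$ convergence for $p<(d+1)/(d-1)$. This proves the first conjecture of [14]. It also proves the second for the equidistant interpolations, which include both approximation schemes of that paper. Theorem 6.1 expresses each of $\mathbb EV_0(\Xi_r),\dots,\mathbb EV_{d-1}(\Xi_r)$, for all $r$ and $T$, as the convolution of the mean surface area with an explicit signed measure. It follows that, as $r\to0$,

$$\mathbb EV_0(\Xi_r)\sim-\Big(\log2-\frac12\Big)\frac{T}{r^2\log^2r}\quad(d=2),\qquad \mathbb EV_0(\Xi_r)\sim-\frac{10-\pi^2}{4}\,\frac T{r^2}\quad(d=3).$$

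In particular, $c_{\rm tot}=\log2-\frac12$.

Several ideas are borrowed. Lemma 2.2 starts from the injectivity of the normal map, as in Hug, Last and Weil [11]. Lemma 3.1 is the dimension count behind Federer's kinematic formula [4], and Lemma 4.1 is a formula of Kac–Rice type [1]. Eldan [3] used Poisson sampling of the path to study its convex hull. In the plane, contacts of the path with a circle were estimated in [7, 8] by means of the exterior Poisson kernel, and [8] also cuts the path between contacts and reverses one part.

Section 2 contains the deterministic geometry, and Section 3 the existence of the curvature measures of $\Xi_r$. In Section 4, mean values are written as integrals over paths touching a sphere. These are estimated for polygons in Section 5 and computed for Poisson samples in Section 6.

## 2. Curvature measures of parallel neighborhoods

Let $D$ be the open unit ball, $S$ its boundary, $\sigma$ the surface measure on $S$ and $\omega_l$ the volume of the unit $l$-ball. The letters $C,c$ denote positive constants which may change from line to line.

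For compact $A\subset\mathbb R^d$, put $A_r=\{\operatorname{dist}(\cdot,A)\le r\}$ and $F=\{\operatorname{dist}(\cdot,A)\ge r\}$. The radius $r>0$ is *regular* for $A$ if no point at distance $r$ from $A$ lies in the convex hull of its nearest points in $A$. In that case, $F$ is the closure of $\mathbb R^d\setminus A_r$ and has positive reach [5]. Its curvature measures are defined by the local Steiner formula [4]: for small $\varepsilon$, the points of $F_\varepsilon\setminus F$ whose nearest point in $F$ lies in a Borel set $B$ have volume $\sum_{l=1}^d\omega_l\varepsilon^lC_{d-l}(F;B)$. As in [14], we set

$$C_j(A_r;\cdot)=(-1)^{d-1-j}C_j(F;\cdot),\qquad V_j(A_r)=C_j(A_r;\mathbb R^d),\qquad 0\le j\le d-1 .$$

Then $V_0$ is the Euler number and $2V_{d-1}$ the surface area. For polyconvex $A_r$, these measures agree with the additive extension from convex bodies; see [15]. We write $\|C_j(A_r)\|$ for the total variation.

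**Theorem 2.1** ([14], Theorem 5.2). *If nonempty compact sets $A^n$ converge to $A$ in the Hausdorff metric and $r$ is regular for $A$, then $r$ is regular for $A^n$ for large $n$, and $C_j(A^n_r;\cdot)\to C_j(A_r;\cdot)$ weakly.*

Since $C_j$ is homogeneous of degree $j$, we take $r=1$ in all proofs. For $u=(u_0,\dots,u_k)\in S^{k+1}$ and weights $\lambda_i\ge0$ with sum one, write

$$\xi=\sum_{i=0}^k\lambda_iu_i,\qquad [u]=|u_0\wedge\dots\wedge u_k|,\qquad \Pi(u)=\prod_{i=1}^k|u_i-u_{i-1}|^2 .$$

Integrals in $d\lambda=d\lambda_1\cdots d\lambda_k$ are over the simplex of weights, which has mass one if $k=0$. Since $u_0\wedge\dots\wedge u_k=\xi\wedge(u_1-u_0)\wedge\dots\wedge(u_k-u_{k-1})$,

$$[u]^2\le|\xi|^2\,\Pi(u).\tag{2.1}$$

If $x+u_i\in A$ for all $i$, then

$$\langle y-x,u_i\rangle\le\tfrac12|y-x|^2,\qquad y\in F.\tag{2.2}$$

Averaging over $i$ shows that $F$ misses the open ball with center $x+\xi$ and radius $|\xi|$.

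Now let $A$ be either a finite set $\{Y_0,\dots,Y_n\}$ or the polygonal line through these points. Its *faces* are the vertices and, in the second case, the open edges, ordered along the line. For $x$ at distance one from $A$, list in order the faces $f_0,\dots,f_k$ that contain a nearest point to $x$. We call these points $x+u_0,\dots,x+u_k$ the *contacts* of $x$. Let $M_k$ be the set of those $x$ with exactly $k+1$ contacts.

We call $A$ *generic* if $u_0,\dots,u_k$ are always linearly independent. Then $k\le d-1$ and the radius $1$ is regular. Define a measure $\rho_A$ on $\overline D$ and a number $\mathcal M(A)$ by

$$\int\varphi\,d\rho_A=\sum_{k=0}^{d-1}\int_{M_k}[u]\int\varphi(\xi)\,d\lambda\,d\mathcal H^{d-1-k},\qquad \mathcal M(A)=\int|\xi|^{-d}\rho_A(d\xi).$$

All these quantities are taken to be zero for the empty set.

**Lemma 2.1.** *If $A$ is generic, then $\|C_j(A_1)\|\le C\mathcal M(A)$, with $C=C(d)$. If $A$ is also finite and $1\le l\le d$, then*

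$$V_{d-l}(A_1)=\sum_{k=0}^{l-1}\frac{(-1)^k}{l\omega_l}\binom{d-1-k}{l-1-k}\int_{M_k}[u]\int|\xi|^{-l}d\lambda\,d\mathcal H^{d-1-k}.$$

*Proof.* The normal cone of $F$ at $x\in M_k$ contains the positive hull of the $u_i$, by (2.2). Conversely, if $\langle v,u_i\rangle<0$ for all $i$, the distance to $A$ has a positive derivative in the direction $v$, so $v$ is tangent to $F$. By polarity, the normal cone equals the positive hull.

Let $g_i$ be the distance to the affine hull of $f_i$. At $x$, its gradient is $-u_i$ and its Hessian is an orthogonal projection. The points with a given list of faces lie locally in the manifold $\{g_0=\dots=g_k=1\}$, whose normal space is spanned by the $u_i$. Hence, the map $(x,t,\lambda)\mapsto x+t\xi$ has Jacobian

$$[u]\,t^k\det(I-t\Theta),\qquad 0<t<1,\tag{2.3}$$

where $\Theta$ is the quadratic form $\sum\lambda_i\operatorname{Hess}g_i$ on the tangent space. We have $0\le\Theta\le I$, and $\Theta=I$ if $A$ is finite.

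Integrate (2.3) over $t\le\varepsilon/|\xi|$ and compare with the Steiner formula. With $e_m(\Theta)$ the $m$th elementary symmetric function of the eigenvalues, we get

$$C_{d-l}(A_1;B)=\sum_{k=0}^{l-1}\frac{(-1)^k}{l\omega_l}\int_{M_k\cap B}[u]\int e_{l-1-k}(\Theta)\,|\xi|^{-l}d\lambda\,d\mathcal H^{d-1-k}.$$

Both assertions follow, since $|\xi|\le1$. $\square$

**Lemma 2.2.** *If $A$ is generic, $\varepsilon>0$ and $0<\mu\le1$, then $\rho_A(|\xi|\le\mu)\le C\mu^{1-\varepsilon}V_d(A_1)$, with $C=C(d,\varepsilon)$.*

*Proof.* For $0<t<1$, the unique nearest point of $F$ to $x+t\xi$ is $x$, by (2.2). So $(x,t,\lambda)\mapsto x+t\xi$ is injective. Its Jacobian is at least $[u]t^k(1-t)^{d-1-k}$, and therefore

$$\rho_A(|\xi|\le\mu)\le d!\,V_d(Z_\mu).$$

Here, $Z$ is the set of $x\in\partial F$ at which $|\xi|\le\mu$ for some $\lambda$, and $Z_\mu$ is its $\mu$-neighborhood.

Take such $x$ and $\lambda$, and an index $i$ with $\lambda_i\ge1/d$. Let $s\ge\mu$, $y\in Z$ and $|y-x|\le s$. By (2.2), $\langle y-x,u_i\rangle\le s^2/2$ and $\lambda_i\langle y-x,u_i\rangle\ge-\mu s-s^2/2$. Thus $|\langle y-x,u_i\rangle|\le2ds^2$.

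Let $L\ge2$ and $\mu\le s\le s_0:=1/(2dL)$. The part of $Z$ within distance $s$ of $x$ then lies in a slab of width $2s/L$. It is covered by $c_dL^{d-1}$ balls of radius $s/L$ centered in $Z$, where $c_d$ depends only on $d$. Fix $L$ with $L^\varepsilon\ge c_d$.

Each point of $Z$ belongs to a closed unit ball contained in $A_1$. So $Z$ is covered by $CV_d(A_1)$ balls of radius $s_0$ centered in $Z$. Refining this cover until the radius is below $\mu$ gives at most $C\mu^{-(d-1+\varepsilon)}V_d(A_1)$ balls, which bounds $V_d(Z_\mu)$ as required. $\square$

**Corollary 2.1.** *Consider a family of random generic sets $A$, each with an event $\mathcal E$. Suppose that each moment of $V_d(A_1)$ and, for each $\gamma\in(0,2)$, the quantity*

$$\mathbb E\,\mathbf 1_{\mathcal E}\int|\xi|^{-d-\gamma}\rho_A(d\xi)\tag{2.4}$$

*are bounded over the family. Then $\mathbf 1_{\mathcal E}\mathcal M(A)$ is bounded in $L^p$ for $1\le p<(d+1)/(d-1)$.*

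*Proof.* Let $\mathcal M_m$ be the contribution of $2^{-m-1}<|\xi|\le2^{-m}$ to $\mathbf 1_{\mathcal E}\mathcal M(A)$, and let $V=1+V_d(A_1)$. Then $\mathbb E\mathcal M_m\le C2^{-m\gamma}$, while $\mathcal M_m\le C2^{m(d-1+\varepsilon)}V$ by Lemma 2.2. Hence,

$$\mathbb E(\mathcal M_m/V)^p\le C2^{m((p-1)(d-1+\varepsilon)-\gamma)}.$$

Since $(p-1)(d-1)<2$, this decays geometrically for suitable $\varepsilon$ and $\gamma$. So $\sum_m\mathcal M_m/V$ is bounded in $L^p$. Apply this with a slightly larger $p$ and use Hölder's inequality. $\square$

## 3. Curvature measures of the Wiener sausage

Let $X$ be a standard Brownian motion in $\mathbb R^d$ started at the origin, and let $p_t$ be the density of $X(t)$. Put $\Xi=\Xi(T)=X([0,T])$ and $\|X\|=\max_{t\le T}|X(t)|$. The Wiener sausage is $\Xi_r=\Xi_r(T)$. For $d\le3$, a fixed radius is almost surely regular ([13], Theorem 4.1). We remove the restriction on $d$.

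For a closed set $F$, let $N(F)$ consist of the pairs $(x,v)\in F\times S$ such that, for some $t>0$, the open ball with center $x+tv$ and radius $t$ misses $F$. By [11], Lemma 2.3, $N(F)$ is covered by the normal bundles of countably many sets of positive reach. It is thus covered by countably many Lipschitz images of subsets of $\mathbb R^{d-1}$.

**Lemma 3.1.** *Let $F,F'$ be closed. For almost every rigid motion $g$, there is no $(x,v)\in N(F)$ with $(x,-v)\in N(gF')$.*

*Proof.* An exceptional motion carries some $(x',v')\in N(F')$ to $(x,-v)$, where $(x,v)\in N(F)$. Locally, it is a smooth function of these two pairs and of an element of $SO(d-1)$. The exceptional set therefore has Hausdorff dimension at most $2(d-1)+\dim SO(d-1)$. This is one less than the dimension of the motion group. $\square$

**Theorem 3.1.** *For all $d\ge2$ and $r,T>0$, the radius $r$ is almost surely regular for $\Xi(T)$.*

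*Proof.* If $1$ is not regular, there are a point $x$ at distance one from $\Xi$, times $t_0<\dots<t_k$ with $k\ge1$ and $u_i=X(t_i)-x\in S$, and positive weights with $\sum\lambda_iu_i=0$. Choose rationals $t_0<s<t<t_1$. Let $F$ and $F'$ be the sets of points at distance at least one from $X([0,s])$ and $X([t,T])$, respectively. Then $(x,u_0)\in N(F)$. A convex combination of $u_1,\dots,u_k$ is a negative multiple of $u_0$, so $(x,-u_0)\in N(F')$ by (2.2).

Now fix $s<t$. We may write $X(t+\cdot)=X(t)+OW(\cdot)$, where the uniform rotation $O$, the Brownian motion $W$ and $X|_{[0,t]}$ are independent. Given $X|_{[0,s]}$ and $W$, the motion $y\mapsto X(t)+Oy$ has an absolutely continuous law. By Lemma 3.1, opposite normals occur with probability zero. $\square$

## 4. Mean values for polygons and finite samples

Let $Y_0,\dots,Y_n$ have independent increments with densities $p_{h_1},\dots,p_{h_n}$, and let $A$ be the corresponding finite set or polygon. We may assume that $Y_0=0$. We view $A$ from a point $x$ by setting $y_j=Y_j-x$. The map $(x,Y_1,\dots,Y_n)\mapsto y=(y_0,\dots,y_n)$ preserves Lebesgue measure.

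Give the vertex $y_j$ and the edge $(y_{j-1},y_j)$ the *index* $j$. A segment has only one nearest point to the origin. So a list $I=(f_0,\dots,f_k)$ of faces with contacts has indices $j_0<\dots<j_k$.

Let $g_I(y)\in\mathbb R^{k+1}$ be the vector of distances from the origin to the affine hulls of the $f_i$. We consider it on the open set where these faces are nondegenerate, the distances are positive and the foot points lie in the faces. Its $i$th component depends only on $y_{j_i-1}$ and $y_{j_i}$. On $\Sigma_I=\{g_I=(1,\dots,1)\}$, the gradient of this component in $y_{j_i}$ is $\theta_iu_i$. Here, $\theta_i=1$ for a vertex, while for an edge $\theta_i\in(0,1)$ is defined by $u_i=(1-\theta_i)y_{j_i-1}+\theta_iy_{j_i}$. This triangular structure makes $g_I$ a submersion along $\Sigma_I$.

Equip $\Sigma_I$ with its Hausdorff measure, divided by the Jacobian of $g_I$ and multiplied by $\prod_jp_{h_j}(y_j-y_{j-1})$. Restrict this measure to the configurations which avoid $D$ and touch $S$ exactly in the faces of $I$. Let $Q_k$ be the sum over all lists of length $k+1$. It is invariant under rotations and, if all $h_j$ are equal, under reversal of the order of the vertices.

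**Lemma 4.1.** *The set $A$ is almost surely generic, and for Borel $f\ge0$,*

$$\mathbb E\int_{M_k}f(y)\,\mathcal H^{d-1-k}(dx)=\int f(y)\,[u]\,dQ_k .$$

*Proof.* The Jacobian of $g_I$ with respect to $x$ is $[u]$. Thus, the projection of $\Sigma_I$ to $(Y_1,\dots,Y_n)$ is a submersion exactly where $[u]>0$. Sard's theorem for this projection gives the first assertion, and the coarea formula for it gives the second. $\square$

Fix $\gamma\in(0,2)$, and put $q=d+\gamma-2<d$ and $\Psi(u)=\int|\xi|^{-q}d\lambda$. By Lemma 4.1 and (2.1), for an event $\mathcal E$ determined by the increments, (2.4) is at most

$$\sum_{k=0}^{d-1}\int\mathbf 1_{\mathcal E}\,\Pi\,\Psi\,dQ_k.\tag{4.1}$$

The singular factor $\Psi$ will be removed by rotating an initial part of the path. Set $c_0=1/(4d)$.

**Lemma 4.2.** *For $k\le d-1$, there are Borel functions $\Psi_1,\dots,\Psi_k\ge0$ and $C=C(d,\gamma)$ such that, for all $u$,*

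$$\Psi(u)\le C+\sum_{i=1}^k\mathbf 1\{|u_i-u_{i-1}|\ge c_0\}\Psi_i(u),\qquad \int_{SO(d)}\Psi_i(Ou_0,\dots,Ou_{i-1},u_i,\dots,u_k)\,dO\le C.$$

*Proof.* Let $\xi_i=\sum_{j<i}\lambda_ju_j$ and $\Psi_i=\int|\xi|^{-q}\mathbf 1\{|\xi_i|\ge c_0\}d\lambda$. Cut the sequence $u$ into runs at those $i$ with $|u_i-u_{i-1}|\ge c_0$. Each run has diameter at most $1/4$, and some run has weight at least $1/d$. The weighted sum over that run has norm at least $3c_0$. It is a difference of two partial sums $\xi_i$, each taken at a cut, at $0$ or at $k+1$. If $|\xi|<c_0$, it follows that $|\xi_i|\ge c_0$ at some cut. This proves the first bound.

For the second, put $s=\sum_{j<i}\lambda_j$ and $\lambda=(s\lambda',(1-s)\lambda'')$, so that $d\lambda\le ds\,d\lambda'd\lambda''$. Fix $\lambda'$ and $\lambda''$. After the rotation, $\xi=saw-(1-s)be$, where $a,b\in[0,1]$ and $e\in S$ are fixed and $w$ is uniform on $S$. If $sa\ge c_0$, then

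$$|\xi|\ge|sa-(1-s)b|\ge c_0|s-s_0|,\qquad |\xi|\ge\tfrac12c_0|w-e|,$$

with $s_0=a/(a+b)$. The integral of $(|s-s_0|+|w-e|)^{-q}$ over the $d$-dimensional set $[0,1]\times S$ is bounded, because $q<d$. $\square$

## 5. Convergence of the polygonal approximations

Let $\Xi^n$ be the polygon through $X(jh)$, $0\le j\le n$, where $h=T/n\le1/(4d)$. In this section, constants may depend on $d$, on the exponents and on an upper bound for $T$, but not on $n$.

### 5.1. Random walks near a sphere

Under $\mathbb P_z$, let $(y_m)$ be the random walk from $z$ with step density $p_h$, and let $\tau=\min\{m:y_m\in D\}$. For $|y|\ge1$, put

$$\delta(y)=|y|-1,\qquad \ell(y)=\sqrt{|y|^2-1},\qquad \psi(y)=e^{-\delta(y)^2/(8h)},\qquad w(y)=1+\ell(y)^2/h .$$

**Lemma 5.1.** *Let $|z|\ge1$.*

(i) *For $N\le\infty$ and nonnegative adapted $Z_m$,*
$$\sum_{m\le N}\mathbb E_z\big[\mathbf 1_{\{\tau>m\}}\psi(y_m)Z_m\big]\le C\,\mathbb E_z\Big[\mathbf 1_{\{\tau\le N+8\}}\sup_{m\le\tau\wedge N}Z_m\Big].$$

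(ii) $h\,\mathbb E_z(\tau\wedge n)\le C\sqrt h\,w(z)$.

*Proof.* (i) The ball $D$ contains a ball of radius $\sqrt h$ lying within distance $\delta(y)+2\sqrt h$ of $y$. Hence, $\mathbb P_y(y_8\in D)\ge c\psi(y)$. By the Markov property, the $m$th term is at most $C\mathbb E_z[\mathbf 1_{\{m<\tau\le m+8\}}Z_m]$. Now sum over $m$.

(ii) Let $\varphi(y)=\exp(-2d(|y|^2-1))$. For $|y|\ge1$,

$$\frac{\mathbb E_y\varphi(y_1)}{\varphi(y)}=(1+4dh)^{-d/2}\exp\frac{8d^2h|y|^2}{1+4dh}\ge e^h .$$

Optional stopping gives $\varphi(z)\le\mathbb E_z[e^{-h\tau}\varphi(y_\tau);\tau<\infty]$. Since $\varphi$ is Lipschitz and equals one on $S$,

$$\mathbb E_z(1-e^{-h\tau})\le C\delta(z)+C\,\mathbb E_z[1-|y_\tau|;\tau<\infty].$$

We have $\mathbb E_y(1-|y_1|)_+\le C\sqrt h\,\psi(y)$, so the last expectation is at most $C\sqrt h$ by (i). Finally, $h(\tau\wedge n)\le C(1-e^{-h\tau})$ and $\delta\le\ell\le\sqrt h\,w$. $\square$

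By the triangular structure of $g_I$, the measure $Q_k$ can be integrated one vertex at a time. The vertex $y_0$ has measure $\sigma$ if it is a contact, and Lebesgue measure otherwise. A step whose index carries no contact has density at most $p_h$ and ends outside $D$.

A step from $y$ to $z$ whose index carries a contact $u$ has a kernel $\Gamma(y,dz)$, which vanishes unless $|y|>1$. It has two parts. The vertex part is $p_h(z-y)\sigma(dz)$ on the cap of $S$ visible from $y$. The edge part lives on the tangent cone $z=y+tv$, $t>\ell(y)$, where $v$ ranges over a $(d-2)$-sphere of unit vectors. There $\theta=\ell(y)/t$, so this part is

$$\ell(y)^{-1}p_h(tv)\,t^{d-1}dt\,\mathcal H^{d-2}(dv).$$

In both cases,

$$|u-y|\le\ell(y),\qquad |z-u|=\ell(z)\le|z-y|.\tag{5.1}$$

**Lemma 5.2.** *Let $\bar\Gamma(y)=\int(1+|z-y|^2/h)^2\,\Gamma(y,dz)$. Then*

$$\bar\Gamma(y)\le C\big(h^{-1/2}+\ell(y)^{-1}\big)e^{-\delta(y)^2/(4h)},\qquad|y|>1,\tag{5.2}$$

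$$\mathbb E_y\big[(1+|y_1-y|^2/h)\,\bar\Gamma(y_1)\big]\le Ch^{-1/2}\psi(y),\qquad|y|\ge1.\tag{5.3}$$

*Proof.* On the support of $\Gamma(y,\cdot)$, we have $|z-y|\ge\delta(y)$, and so

$$(1+|z-y|^2/h)^2p_h(z-y)\le Ce^{-\delta(y)^2/(4h)}p_{4h}(z-y).$$

The integral of $p_{4h}$ over any sphere with radius in $[1,2]$ is at most $Ch^{-1/2}$, and $\int_0^\infty p_{4h}(tv)t^{d-1}dt$ is a constant. This gives (5.2).

By (5.2) and $\delta(y)^2\le2\delta(z)^2+2|z-y|^2$, the left side of (5.3) is at most

$$C\psi(y)\int_{|z|>1}\big(h^{-1/2}+\ell(z)^{-1}\big)p_{4h}(z-y)\,dz.$$

On $1<|z|<2$, integrate over spheres and use $\ell\ge\sqrt\delta$ and $\int_0^1\delta^{-1/2}d\delta<\infty$. Elsewhere, $\ell\ge1$. So the integral is at most $Ch^{-1/2}$. $\square$

Write $Q_k^N$ for the measure $Q_k$ of a polygon with $N$ steps of density $p_h$.

**Lemma 5.3.** *For $k\le d-1$, $0\le N\le n$ and $1\le L\le N+1$,*

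$$\int\mathbf 1\{j_k\le N-L+1\}\,\Pi\,dQ^N_k\le\frac C{Lh}.$$

*Proof.* We integrate from the last contact backward. Suppose that its step ends at $z$. The walk must then avoid $D$ for $L-1$ further steps. By Lemma 5.1(ii) and Markov's inequality, this has probability at most

$$C\sqrt h\,w(z)/(Lh).\tag{5.4}$$

The bound is trivial if $L=1$.

Next, suppose that a step with contact $u$ ends at $z$. We claim that the integral of $|u'-u|^2w(z')$ over the path up to the next contact $u'$, whose step ends at $z'$, is at most $Cw(z)$ when summed over the possible indices of $u'$.

If $u'$ occurs in the very next step, then $|u'-u|\le2\ell(z)$ by (5.1). The contribution is at most $4\ell(z)^2\bar\Gamma(z)\le Cw(z)$, by (5.2). Otherwise, restart the walk at $z$ and let $u'$ occur in step $m+2$, $m\ge0$. By (5.1),

$$|u'-u|^2w(z')\le C\,(h+|y_m-u|^2)\Big(1+\frac{|y_{m+1}-y_m|^2}h\Big)\Big(1+\frac{|z'-y_{m+1}|^2}h\Big)^2 .$$

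By (5.3), Lemma 5.1(i) and Doob's inequality, these cases contribute at most

$$Ch^{-1/2}\sum_{m\le n}\mathbb E_z\big[\mathbf 1_{\{\tau>m\}}\psi(y_m)(h+|y_m-u|^2)\big]\le Ch^{-1/2}\big(h+\ell(z)^2+h\,\mathbb E_z(\tau\wedge n)\big).$$

Lemma 5.1(ii) now proves the claim.

After $k$ applications of the claim, it remains to integrate $w(z)$ over the path up to the end $z$ of the step with the first contact. Index $0$ contributes $\sigma(S)$. Index $1$ contributes at most $\int\bar\Gamma(y)\,dy\le C$. By (5.3) and Lemma 5.1(i), the other indices contribute at most

$$Ch^{-1/2}\int\mathbb P_y(\tau\le n+8)\,dy\le Ch^{-1/2}\,\mathbb EV_d(\Xi_1(9T))\le Ch^{-1/2}.$$

Together with (5.4), this proves the lemma. $\square$

### 5.2. Moments and convergence

Let $\mathcal E_n$ be the event that all edges of $\Xi^n$ have length at most $c_0/4$.

**Proposition 5.1.** *For $k\le d-1$ and $\gamma\in(0,2)$, we have $\int\mathbf 1_{\mathcal E_n}\Pi\,\Psi\,dQ^n_k\le C$.*

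*Proof.* We first describe how to cut a path. Call an integer interval $[a,b]\subset[0,n]$ of length $L\ge1$ *free* if no contact has an index $j$ with $a-L+1<j<b+L$. Consider the configurations for which a given $[a,b]$ is free and exactly $i$ contacts have index at most $a$, where $1\le i\le k$.

Drop all conditions on the path between $y_a$ and $y_b$, and integrate out the intermediate vertices. The resulting measure is at most

$$p_{Lh}(y_b-y_a)\;Q^a_{i-1}\otimes Q^{n-b}_{k-i}.\tag{5.5}$$

Moreover, $\Pi(u)\le4\Pi(u_0,\dots,u_{i-1})\Pi(u_i,\dots,u_k)$. Lemma 5.3 applies to the first part of the path and to the reversal of the second part. Each gives a factor $C/(Lh)$.

We now treat the terms in the first bound of Lemma 4.2.

*The constant term.* Suppose that $n\ge3(d+1)$, and let $L=\lfloor n/(3d+3)\rfloor$. One of the $d+1$ intervals $[(3m+1)L,(3m+2)L]$, $0\le m\le d$, is free. If contacts occur on both sides of it, use (5.5) and $p_{Lh}\le(Lh)^{-d/2}$. Otherwise, apply Lemma 5.3 to the whole path or to its reversal. Since $Lh\ge cT$, we obtain $\int\Pi\,dQ^n_k\le C$ whenever $T\ge1$; note that then $n\ge4d$, and for $n<3(d+1)$ Lemma 5.3 with $L=1$ suffices.

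For $T<1$, the same argument gives a finite bound independent of $n$, which is uniform for $T$ bounded away from zero. Accordingly, from here on, constants may also depend on a positive lower bound for $T$.

*The term with $\Psi_i$.* Suppose that $|u_i-u_{i-1}|\ge c_0$, and put $a'=j_{i-1}$ and $b'=j_i-1$. On $\mathcal E_n$, we have $|y_{b'}-y_{a'}|\ge c_0/2$.

Consider the dyadic intervals $[mL,(m+1)L]\subset[a',b']$, $L=1,2,4,\dots$, at distance at least $L-1$ from both $a'$ and $b'$. They are free, and the maximal ones tile $[a',b']$. A maximal interval of length $L$ lies within distance $4L$ of $a'$ or $b'$, so there are at most eight of each length. The sum of $(Lh)^{1/4}$ over the tiles is therefore bounded. Hence, some tile $[a,b]$ satisfies $|y_b-y_a|\ge c(Lh)^{1/4}$, and for it

$$p_{Lh}(y_b-y_a)\le(Lh)^{-d/2}\exp\big(-c(Lh)^{-1/2}\big).$$

Fix $[a,b]$, insert this bound in (5.5) and keep only the restrictions on the contact indices. The measure of the first part is now rotation invariant and does not depend on the second part. By Lemma 4.2, we may replace $\Psi_i$ by a constant. There are at most $T/(Lh)$ dyadic intervals of length $L$ in $[0,n]$, so the total is at most

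$$C\sum_{L=1,2,4,\dots}(Lh)^{-3-d/2}\exp\big(-c(Lh)^{-1/2}\big).$$

This is bounded uniformly in $h$. $\square$

**Theorem 5.1.** *Let $d\ge2$, $r,T>0$, $0\le j\le d-1$ and $1\le p<(d+1)/(d-1)$. Then*

$$\mathbb E\|C_j(\Xi_r)\|^p\le\sup_{n\ge4dT/r^2}\mathbb E\|C_j(\Xi^n_r)\|^p<\infty,$$

*with a bound that is locally uniform in $T\in(0,\infty)$. For every bounded continuous $f$,*

$$\int f\,dC_j(\Xi^n_r;\cdot)\to\int f\,dC_j(\Xi_r;\cdot)\qquad\text{almost surely and in }L^p.$$

*Proof.* We have $V_d(\Xi_1^n)\le\omega_d(1+\|X\|)^d$, and all moments of $\|X\|$ are finite. By (4.1), Proposition 5.1, Corollary 2.1 and Lemma 2.1, $\mathbf 1_{\mathcal E_n}\|C_j(\Xi^n_1)\|$ is bounded in $L^p$.

Off $\mathcal E_n$, a crude bound suffices. The set $\Xi^n_1$ is the union of the $n$ convex neighborhoods of the edges. By genericity, a boundary point of $\Xi_1^n$ belongs to at most $2d$ of them. Restricting the inclusion–exclusion formula to the boundary gives

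$$\|C_j(\Xi^n_1)\|\le Cn^{2d}(1+\|X\|)^d.$$

Since $\mathbb P(\mathcal E_n^c)\le Cne^{-cn/T}$, the supremum is finite.

Almost sure convergence follows from Theorems 2.1 and 3.1. The first inequality follows from Fatou's lemma, as total variation is lower semicontinuous under weak convergence. The bound for a slightly larger $p$ gives convergence in $L^p$. $\square$

**Corollary 5.1.** *In every dimension, all $V_j(\Xi_r)$ are integrable and $\mathbb EV_j(\Xi^n_r)\to\mathbb EV_j(\Xi_r)$. In the plane, $V_0(\Xi_r)$ has finite variance, which is the limit of the variances of $V_0(\Xi^n_r)$.*

We do not know whether the range of $p$ is optimal.

## 6. Formulae for the mean intrinsic volumes

### 6.1. Arbitrary dimension

We recall the excursion kernel of the exterior of the ball; compare [10]. Let $p^*_t$ be the transition density of Brownian motion killed on hitting $\overline D$. For distinct $u,v\in S$ and $s\ge0$, put

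$$\eta(t,u,v)=\tfrac12\partial_u\partial_vp^*_t(u,v),\qquad H_s(u,v)=\int_0^\infty e^{-st}\eta(t,u,v)\,dt,$$

where the derivatives are radial. Let $P_s(y,v)$ be the hitting density of $S$ from $y$, discounted at rate $s$. Then $H_s(u,v)$ is the radial derivative of $P_s(\cdot,v)$ at $u$, and

$$P_s(y,v)\le P_0(y,v)=\frac{|y|^2-1}{d\omega_d|y-v|^d},\qquad H_0(u,v)=\frac2{d\omega_d|u-v|^d}.\tag{6.1}$$

For $s>0$, put $\kappa=\sqrt{2s}$ and $\alpha=d/2-1$. The kernel $P_s$ extends a spherical harmonic of degree $m$ with a radial factor proportional to $|y|^{-\alpha}K_{m+\alpha}(\kappa|y|)$, where $K$ is the Macdonald function. The logarithmic derivative of this factor at $|y|=1$ is $-\Lambda_m$, where

$$\Lambda_m=\alpha-\kappa K'_{m+\alpha}(\kappa)/K_{m+\alpha}(\kappa).$$

Let $f(v)$ be $|u-v|^2$ times a polynomial, with spherical harmonic components $f_m$. Differentiating $P_sf$ at $u$, with domination from (6.1), gives

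$$\int f(v)H_s(u,v)\,\sigma(dv)=-\sum_m\Lambda_mf_m(u).\tag{6.2}$$

For $\beta>0$, let $R_\beta$ be the Green function of $s+\beta\mathbf 1_D-\frac12\Delta$ on $\mathbb R^d$. For $u,v\in S$, put $a_\beta=\int R_\beta(y,u)\,dy$ and $N_\beta(u,v)=\beta|u-v|^2R_\beta(u,v)$.

**Lemma 6.1.** *Fix $s>0$ and let $\beta\to\infty$. Then $s\beta a_\beta^2\to\Lambda_0^2/(2s)$, and $N_\beta(u,v)\sigma(dv)\to|u-v|^2H_s(u,v)\sigma(dv)$ weakly. Moreover, $N_\beta$ stays uniformly bounded on $\{|u-v|\ge c_0\}$.*

*Proof.* Put $b=\sqrt{2(s+\beta)}$. The potential under $R_\beta$ of a spherical harmonic of degree $m$ on $S$ has the above radial factor outside $D$. Inside $D$, the factor is $|y|^{-\alpha}I_{m+\alpha}(b|y|)$, with $I$ the modified Bessel function. Its logarithmic derivative at $1$ is

$$\Lambda_m^-=b-\tfrac{d-1}2+O(1/b).$$

The jump condition for the normal derivative shows that $R_\beta$, as an operator on $S$, has eigenvalues $r_m=2/(\Lambda_m+\Lambda_m^-)$. Hence, $\beta(r_0-r_m)\to\Lambda_m-\Lambda_0$. For $f$ as in (6.2), we have $\sum f_m(u)=0$, and so

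$$\beta\int f(v)R_\beta(u,v)\,\sigma(dv)=\sum_m\beta(r_m-r_0)f_m(u)\to-\sum_m\Lambda_mf_m(u).$$

Polynomials are dense in $C(S)$, so weak convergence follows.

The divergence theorem, applied to the potential of $\sigma$ on both sides of $S$, gives $a_\beta=r_0(\Lambda_0/\kappa^2+\Lambda_0^-/b^2)$. This yields the first limit.

Finally, $R_\beta(u,v')\ge R_\beta(u,v)$ if $|u-v'|\le|u-v|$, by the reflection principle for the hyperplane bisecting $v$ and $v'$. For $|u-v|\ge c_0$, it follows that $N_\beta(u,v)\le C\int N_\beta(u,v')\sigma(dv')$, which stays bounded. $\square$

For $0\le k<l\le d$, put

$$W_{l,k}(u)=\frac{(-1)^k}{l\omega_l}\binom{d-1-k}{l-1-k}[u]^2\int|\xi|^{-l}d\lambda,$$

with $W_{l,k}=0$ if $[u]=0$. Fix $u_0\in S$ and define a signed measure on $[0,\infty)$ by

$$\nu_l(dt)=\sum_{k=0}^{l-1}\int_{S^k}W_{l,k}(u)\,\big(\eta(\cdot,u_0,u_1)*\dots*\eta(\cdot,u_{k-1},u_k)\big)(dt)\,\sigma(du_1)\cdots\sigma(du_k).$$

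The convolutions are in time, and the empty convolution is the unit mass at $0$.

Let $\Phi(T)=\mathbb E\mathcal H^{d-1}(\partial\Xi_1(T))$ be the mean surface area, computed in [13]. It is bounded on bounded intervals. In our scaling, the small-radius asymptotics of [13] read

$$\Phi(T)\sim\frac{4\pi T}{\log^2T}\quad(d=2),\qquad\Phi(T)\sim\tfrac12d\omega_d(d-2)^2\,T\quad(d\ge3),\qquad T\to\infty.\tag{6.3}$$

**Theorem 6.1.** *Let $d\ge2$ and $1\le l\le d$. The measure $\nu_l$ is finite, and for all $r,T>0$,*

$$\mathbb EV_{d-l}(\Xi_r(T))=r^{d-l}\int_{[0,T/r^2]}\Phi(T/r^2-t)\,\nu_l(dt).\tag{6.4}$$

*For $s>0$,*

$$\int_0^\infty se^{-sT}\,\mathbb EV_{d-l}(\Xi_1(T))\,dT=\frac{d\omega_d\Lambda_0^2}{2s}\int e^{-st}\nu_l(dt).\tag{6.5}$$

*Proof.* Let $N\ge0$ be a kernel on $S$ depending only on $|u-v|$. Suppose that $\int N(u,v)\sigma(dv)\le K$, and that $N\le K$ on $\{|u-v|\ge c_0\}$. Then

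$$\int\Psi(u)\prod_{i=1}^kN(u_{i-1},u_i)\,d\sigma^{k+1}\le CK^k.\tag{6.6}$$

Indeed, in the term with $\Psi_i$ from Lemma 4.2, bound the $i$th kernel by $K$ and then average over rotations of $u_0,\dots,u_{i-1}$. By (2.1), $|W_{l,k}|\le C\Pi\Psi$. Taking $N=|u-v|^2H_0$ in (6.6) shows that $\nu_l$ is finite.

Let $\zeta$ be an exponential time with rate $s$. Let $A^\beta$ be the set of positions of $X$ at the points in $[0,\zeta]$ of a Poisson process with rate $\beta$. We take $X$, $\zeta$ and the Poisson processes independent, and couple the latter to increase with $\beta$. Then $A^\beta\to\Xi(\zeta)$ almost surely.

Average the measure $Q_k$ of $A^\beta$ over $\zeta$ and the Poisson times. By the Mecke formula, the sum over the $k+1$ ordered contact times becomes $\beta^{k+1}$ times an integral. Given the path $y=X-x$, the other sample points avoid $D$ with probability $\exp(-\beta\int_0^\zeta\mathbf 1_D(y(t))\,dt)$. By the Feynman–Kac formula, integrating over the length of each of the $k+2$ time intervals produces a kernel $R_\beta$. Both ends of the path are integrated over $\mathbb R^d$. So the contacts have the measure

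$$\bar Q_k^\beta(du)=s\beta a_\beta^2\,\sigma(du_0)\prod_{i=1}^k\beta R_\beta(u_{i-1},u_i)\,\sigma(du_i).$$

By Lemma 6.1 and (6.6), $\int\Pi\Psi\,d\bar Q^\beta_k$ stays bounded for each $\gamma\in(0,2)$. By (4.1), Corollary 2.1 and Lemma 2.1, the variables $V_{d-l}(A^\beta_1)$ are uniformly integrable for large $\beta$. Theorems 2.1 and 3.1, followed by Lemmas 2.1 and 4.1, give

$$\mathbb EV_{d-l}(\Xi_1(\zeta))=\lim_{\beta\to\infty}\mathbb EV_{d-l}(A_1^\beta)=\lim_{\beta\to\infty}\sum_{k=0}^{l-1}\int W_{l,k}\,d\bar Q_k^\beta .$$

By Lemma 6.1 and rotation invariance, $\Pi\,\bar Q^\beta_k$ converges weakly to

$$\frac{\Lambda_0^2}{2s}\,\Pi(u)\prod_{i=1}^kH_s(u_{i-1},u_i)\,d\sigma^{k+1}.$$

Replace $|\xi|$ by $\max(|\xi|,\varepsilon)$ in $W_{l,k}/\Pi$. The new function is bounded and almost everywhere continuous. By (2.1), it differs from the old one by at most $C\varepsilon^\gamma\Psi$. By (6.6), the error in the integrals is $O(\varepsilon^\gamma)$, uniformly for large $\beta$ and in the limit. Letting $\beta\to\infty$ and then $\varepsilon\to0$ proves (6.5).

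The measure $\nu_1$ is the mass $\frac12$ at $0$, so (6.5) gives $\mathbb E\Phi(\zeta)=d\omega_d\Lambda_0^2/(2s)$. Hence, for $r=1$, the two sides of (6.4) have the same Laplace transform. The functions $T\mapsto\mathbb EV_j(\Xi_1(T))$, and in particular $\Phi$, are continuous on $(0,\infty)$ by Theorems 2.1, 3.1 and 5.1. The right side of (6.4) is continuous too, because $\nu_l$ has no atoms in $(0,\infty)$. So the two sides are equal, and scaling gives general $r$. $\square$

By (6.3), the ratio $\Phi(T-t)/\Phi(T)$ is bounded for $0\le t\le T$ and large $T$, and tends to one for fixed $t$. Dominated convergence gives the following.

**Corollary 6.1.** *As $r\to0$,*

$$\frac{\mathbb EV_{d-l}(\Xi_r(T))}{r^{d-l}\,\Phi(T/r^2)}\to\nu_l([0,\infty)).$$

### 6.2. Two and three dimensions

Let $H_s(d\theta)$ be the image of $H_s(u,v)\sigma(dv)$ under the angle $\theta\in(0,\pi)$ between $u$ and $v$. Write $\hat\chi(s)=\int_0^\infty se^{-sT}\,\mathbb EV_0(\Xi_1(T))\,dT$.

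**Theorem 6.2.** (i) *If $d=2$, then*

$$\hat\chi(s)=\frac{K_1(\kappa)^2}{K_0(\kappa)^2}\bigg(1-\frac{\Lambda_1-\Lambda_0}2-2\sum_{m=2}^\infty(-1)^m\frac{\Lambda_m-\Lambda_0}{m^2-1}\bigg),$$

*and, as $r\to0$,*

$$\mathbb EV_0(\Xi_r)\sim-\Big(\log2-\frac12\Big)\frac T{r^2\log^2r}.$$

(ii) *If $d=3$, then $\hat\chi(s)=1-(1+1/\kappa)^2J_s$, where*

$$J_s=4\iint_{a+b>\pi}\cos^2\frac{a+b}2\,H_s(da)H_s(db).$$

*With $G=0.9159\ldots$ denoting Catalan's constant, as $r\to0$,*

$$\mathbb EV_1(\Xi_r)\sim4(1-G)\frac Tr,\qquad\mathbb EV_0(\Xi_r)\sim-\frac{10-\pi^2}4\,\frac T{r^2}.$$

*Proof.* For $k=1$, we have $[u]=\sin\theta$, $\int|\xi|^{-2}d\lambda=\theta/\sin\theta$ and $\int|\xi|^{-3}d\lambda=\cos^{-2}(\theta/2)$. In every dimension, therefore,

$$2\pi\int e^{-st}\nu_2(dt)=d-1-\int\theta\sin\theta\,H_s(d\theta).\tag{6.7}$$

(i) On $[0,\pi]$,

$$\theta\sin\theta=\frac{1-\cos\theta}2+2\sum_{m\ge2}(-1)^m\frac{1-\cos m\theta}{m^2-1}.$$

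The partial sums are uniformly bounded, and so are their second derivatives on $[0,\pi/2]$. They are thus uniformly $O(\theta^2)$, and we may integrate termwise. By (6.2), $\int(1-\cos m\theta)H_s(d\theta)=\Lambda_m-\Lambda_0$. Since $\Lambda_0=\kappa K_1(\kappa)/K_0(\kappa)$, the formula follows from (6.5) and (6.7).

By (6.1),

$$\int\theta\sin\theta\,H_0(d\theta)=\frac1\pi\int_0^\pi\theta\cot\frac\theta2\,d\theta=2\log2 .$$

So $\nu_2$ has total mass $(1-2\log2)/(2\pi)$. Corollary 6.1 and (6.3) give the asymptotics.

(ii) By (6.1), $(1-\cos\theta)H_0(d\theta)$ is Lebesgue measure in the variable $x=\sin(\theta/2)\in(0,1)$. Hence,

$$\int\theta\sin\theta\,H_0(d\theta)=2\int_0^{\pi/2}\phi\Big(\frac1{\sin\phi}-\sin\phi\Big)d\phi=4G-2 .$$

With (6.7) and $\Phi(T)\sim2\pi T$, this gives the result for $V_1$.

For $V_0$, put $\mu=\int(1-\cos\theta)H_s(d\theta)=\Lambda_1-\Lambda_0=1/(1+\kappa)$. The terms $k=0$ and $k=1$ contribute $1$ and $-2\mu$ to $4\pi\int e^{-st}\nu_3(dt)$.

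For $k=2$, the quantity $[u]\int|\xi|^{-3}d\lambda$ is the area of the spherical triangle $u_0u_1u_2$. Let $a,b$ be its sides at $u_1$, let $\phi$ be the angle between them and put $z=\tan(a/2)\tan(b/2)$. The area is $2\arg(1+ze^{i\phi})$, and $[u]=\sin a\sin b\sin\phi$. Given $a$ and $b$, the angle $\phi$ is uniform on $(0,\pi)$. Expanding the argument in powers of $z$ or $1/z$ gives

$$\frac2\pi\int_0^\pi\arg(1+ze^{i\phi})\sin\phi\,d\phi=\begin{cases}z,&z\le1,\\2-1/z,&z>1.\end{cases}$$

So the term $k=2$ contributes

$$\iint(1-\cos a)(1-\cos b)\big(1-(1-1/z)_+^2\big)H_s(da)H_s(db)=\mu^2-J_s .$$

Altogether, $4\pi\int e^{-st}\nu_3(dt)=(1-\mu)^2-J_s$. Since $\Lambda_0=1+\kappa$, (6.5) gives the formula for $\hat\chi$. Letting $s\to0$ shows that $\nu_3$ has total mass $-J_0/(4\pi)$.

In the variables $x=\sin(a/2)$ and $x'=\sin(b/2)$, $J_0$ is the integral of $(1-1/z)^2$ over the part of the unit square where $x^2+x'^2>1$. This region has area $1-\pi/4$. Integrating first in $x'$, we find that the integrals of $1/z$ and $1/z^2$ over it are

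$$\int_0^1\frac{\sqrt{1-x^2}}x(\operatorname{artanh}x-x)\,dx=\frac{\pi^2-3\pi}4,\qquad\int_0^{\pi/2}\cos^2\phi\,\frac{1-\cos\phi}{1+\cos\phi}\,d\phi=4-\frac{5\pi}4 .$$

Thus $J_0=5-\pi^2/2$, and Corollary 6.1 completes the proof. $\square$

The convergence in [8], Theorem A, recalled in Section 1, holds in $L^1$ as well as almost surely. Theorem 6.2(i) therefore identifies its limit.

**Corollary 6.2.** *For $d=2$ and $T=1$, the number of holes of $\Xi_r$, multiplied by $r^2\log^2r$, converges almost surely to $c_{\rm tot}=\log2-\frac12$ as $r\to0$.*

## References

[1] Azaïs, J.-M. and Wschebor, M. (2009). *Level Sets and Extrema of Random Processes and Fields*. Wiley.

[2] Berezhkovskii, A. M., Makhnovskii, Yu. A. and Suris, R. A. (1989). Wiener sausage volume moments. *J. Stat. Phys.* **57**.

[3] Eldan, R. (2014). Volumetric properties of the convex hull of an $n$-dimensional Brownian motion. *Electron. J. Probab.* **19**.

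[4] Federer, H. (1959). Curvature measures. *Trans. Amer. Math. Soc.* **93**.

[5] Fu, J. H. G. (1985). Tubular neighborhoods in Euclidean spaces. *Duke Math. J.* **52**.

[6] Guillaume, T. (2026). The inradius law for the cavities of planar Brownian motion, with applications to the Wiener sausage. arXiv:2606.11248.

[7] Guillaume, T. (2026). Splitting of cavities and outer holes of the planar Wiener sausage (also titled: The expected number of holes of the planar Wiener sausage). arXiv:2611.14500.

[8] Guillaume, T. (2026). Strong laws for the holes of the planar Wiener sausage. arXiv:2612.16369.

[9] Honzl, O. (2014). On an upper bound of the Euler characteristic of the Wiener sausage. *Methodol. Comput. Appl. Probab.* **16**.

[10] Hsu, P. (1986). On excursions of reflecting Brownian motion. *Trans. Amer. Math. Soc.* **296**.

[11] Hug, D., Last, G. and Weil, W. (2004). A local Steiner-type formula for general closed sets and applications. *Math. Z.* **246**.

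[12] Last, G. (2006). On mean curvature functions of Brownian paths. *Stochastic Process. Appl.* **116**.

[13] Rataj, J., Schmidt, V. and Spodarev, E. (2009). On the expected surface area of the Wiener sausage. *Math. Nachr.* **282**.

[14] Rataj, J., Spodarev, E. and Meschenmoser, D. (2009). Approximations of the Wiener sausage and its curvature measures. *Ann. Appl. Probab.* **19**.

[15] Rataj, J. and Zähle, M. (2019). *Curvature Measures of Singular Sets*. Springer.

[16] Spitzer, F. (1964). Electrostatic capacity, heat flow, and Brownian motion. *Z. Wahrsch. Verw. Gebiete* **3**.
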